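\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ef}{\eqref}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\title{Negative ions in Kohn--Sham and M\"uller theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a molecule of total nuclear charge $Z$ can bind an electronic charge $N>Z$ in two models with fractional occupation numbers. For the extended Kohn--Sham model in the local density approximation, we prove that a ground state exists for all $N\le Z+\ep_0Z^{-9}$, wherever the nuclei are placed. The main step is a strict sub-additivity, obtained by adapting a scaling argument of Colin and Watanabe. For the M\"uller functional, we prove that the critical electron number of every atom and molecule is strictly larger than $Z$. This answers a question of Frank, Lieb, Seiringer and Siedentop.
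\end{abstract}

\maketitle

\section{Introduction}

The starting point of this article is the Kohn--Sham system
\begin{equation}\label{eq:1.1}
\begin{cases}
-\frac12\Delta u_i+\big(V+\phi+g'(\rho)\big)u_i=\mu_iu_i,\\
-\Delta\phi=4\pi\rho,\qquad \rho=2\sum_in_iu_i^2
\end{cases}
\quad\text{in }\R^3,
\end{equation}
where the orbitals $u_i$ are orthonormal in $L^2(\R^3)$, $0<n_i\le1$, and
\[
V(x)=-\sum_{k=1}^M\frac{z_k}{|x-R_k|},\qquad z_k>0,\qquad Z:=\sum_{k=1}^Mz_k.
\]
System \ef{eq:1.1} describes the electrons of a molecule in the local density approximation (LDA) of density functional theory \cite{KS}. The function $g\le0$ is the exchange-correlation energy and $N=\int\rho$ is the number of electrons, which need not be an integer. Mathematically, \ef{eq:1.1} is a Schr\"odinger--Poisson system with a focusing nonlinearity, in which the nuclei act as a doping profile. Our interest is in \emph{negative ions}, that is, in ground states with $N>Z$.

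For models with a single unknown function, this question is classical. There are no negative ions in Thomas--Fermi theory \cite{LS}. They do exist once the von Weizs\"acker term is added, as shown by Benguria, Brezis and Lieb \cite{BBL,L}, and Le Bris \cite{LB1} extended this to the model with Dirac exchange.

Less is known when the Pauli constraint $n_i\le1$ is imposed. Ground states of \ef{eq:1.1} were obtained by Le Bris \cite{LB2} for integer occupation numbers, by Anantharaman and Canc\`es \cite{AC} for fractional ones, and by Gontier \cite{Go} with spin polarization. All of these results assume $N\le Z$. The same restriction appears for the M\"uller functional \cite{Mu}, the basic model of density-matrix-functional theory. Frank, Lieb, Seiringer and Siedentop \cite{FLSS} proved that its critical electron number satisfies $N_c\ge Z$. The first of their open problems asks whether $N_c$ is finite and whether $N_c>Z$. For atoms, the bound $N_c\le Z+C$ was proved in \cite{FNV}; see \cite{FMNS} for recent work on the minimizers. To our knowledge, the existence of negative ions for general atoms and molecules has remained open in both theories.

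We now fix the notation. Let $\mathcal K$ be the set of self-adjoint operators $\gamma$ on $L^2(\R^3,\R)$ with $0\le\gamma\le1$ and $\Tr(1-\Delta)\gamma<\infty$. We put
\[
\rho_\gamma(x)=2\gamma(x,x),\qquad T(\gamma)=\Tr(-\Delta\gamma),\qquad
J(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
\]
and $B(N)=\{\gamma\in\mathcal K;\ 2\Tr\gamma=N\}$. The Kohn--Sham energy and the associated minimization problem are
\begin{equation}\label{eq:1.2}
E(\gamma)=T(\gamma)+\int V\rho_\gamma+J(\rho_\gamma)+\int g(\rho_\gamma),
\qquad c(N)=\inf_{B(N)}E.
\end{equation}
The energy $E_\infty$ and the infimum $c_\infty(N)$ at infinity are defined by deleting $V$. We assume that $g\in C^1([0,\infty))\cap C^2((0,\infty))$ and that, for some $C_0>0$,
\begin{equation}\label{eq:1.3}
g(0)=0,\qquad -C_0s^{1/3}\le g'(s)\le-C_0^{-1}s^{1/3},\qquad g''(s)\le C_0\qquad(s>0).
\end{equation}
The standard example is the Dirac exchange $g(s)=-\frac34(\frac3\pi)^{1/3}s^{4/3}$. One may add to it a Wigner correlation term $-as^{4/3}/(b+s^{1/3})$ with $a,b>0$.

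\begin{theorem}[Negative ions in Kohn--Sham theory]\label{thm:1.1}
Assume \ef{eq:1.3}. There is $\ep_0>0$, depending only on $g$, such that the following holds whenever $Z$ is an integer and
\[
0<N\le Z+\ep_0Z^{-9}.
\]
Problem \ef{eq:1.2} has a minimizer, and every minimizing sequence is relatively compact in the trace norm.

Furthermore, each minimizer has finite rank, and its orbitals decay exponentially and solve \ef{eq:1.1} with all $\mu_i<0$.
\end{theorem}

In M\"uller theory the local term is replaced by a nonlocal one:
\begin{equation}\label{eq:1.4}
E_M(\gamma)=T(\gamma)+\int V\rho_\gamma+J(\rho_\gamma)-\iint\frac{\gamma^{1/2}(x,y)^2}{|x-y|}\,dx\,dy,
\qquad c_M(N)=\inf_{B(N)}E_M.
\end{equation}
The functional of \cite{FLSS} is defined for complex density matrices with two spin states. It is convex, so averaging over spin rotations and complex conjugation reduces it to \ef{eq:1.4}.

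\begin{theorem}[Negative ions in M\"uller theory]\label{thm:1.2}
For any charges $z_k>0$ and positions $R_k$, there is $\ep>0$ such that \ef{eq:1.4} has a minimizer for all $0<N\le Z+\ep$, and $c_M(N)+N/8$ is strictly decreasing on this interval. In other words, $N_c>Z$.
\end{theorem}

Let us describe the method and the obstacle it has to overcome. By concentration compactness \cite{Li}, Theorem \ref{thm:1.1} rests on the strict sub-additivity
\begin{equation}\label{eq:1.5}
c(N)<c(N')+c_\infty(N-N')\qquad\text{for all }0\le N'<N.
\end{equation}
The usual proof uses the Coulomb attraction between the escaping charge and a positive ion, and this attraction is lost when $N'\ge Z$. Nor can one count on an unoccupied bound state of the neutral molecule: \cite{FG} gives evidence that hydrogen and helium have none.

We use instead the argument of Colin and Watanabe \cite{CW}, itself inspired by Zhong and Zou \cite{ZZ}. One differentiates a normalized energy along a scaling that changes the mass, and controls the terms of the wrong sign by the negativity of the energy. The Pauli constraint forbids scaling up the molecule, so we scale the escaping piece. If its mass $t$ is small, this gains a term of order $t^{5/3}$, while putting the same mass into a partly filled shell costs only $O(t^2)$. This settles the case $N'>Z$. When $N'=Z$, the escaping piece is attracted because it polarizes the molecule.

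For the M\"uller functional the energy at infinity is exactly $-N/8$, so the scaling gains nothing and another argument is needed. We extend the method of \cite{BBL,L}, which rests on the fact that a positive superharmonic function outside a ball in $\R^3$ is not square integrable. The kernel $\gamma^{1/2}(x,y)$ need not be positive, and we use the positivity of the operator $\gamma^{1/2}$ in its place. The main work is to control the Lagrange multiplier of the Pauli constraint, which has the unfavorable sign.

\begin{remark}
Both theorems concern a fractional excess charge. A whole extra electron cannot be expected in general: computations indicate that the LDA does not bind $\mathrm H^-$ \cite{SRZ}.
\end{remark}

Section 2 collects the properties of the Kohn--Sham energy that we need, including the scaling estimate. Theorem \ref{thm:1.1} is proved in Section 3 and Theorem \ref{thm:1.2} in Section 4. Section 5 contains an open question. For an operator, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm, that is, the $L^2$ norm of the kernel.

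\section{Variational setting and preliminary lemmas}

In Sections 2 and 3 we assume \ef{eq:1.3} and that $Z$ is a positive integer. We fix smooth functions $\chi,\tilde\chi\ge0$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $B_{1/2}(0)$ and $\chi=0$ outside $B_1(0)$. We write $\chi_R=\chi(\cdot/R)$ and $\tilde\chi_R=\tilde\chi(\cdot/R)$.

\subsection{Estimates of the energy}
For $\gamma\in B(N)$ one has $\|\nabla\sqrt{\rho_\gamma}\|_2^2\le2T(\gamma)$. The Gagliardo--Nirenberg inequality and the bound $\int u^2/|x|\le\|u\|_2\|\nabla u\|_2$ then give
\begin{equation}\label{eq:2.1}
J(\rho_\gamma)\le CN^{3/2}T(\gamma)^{1/2},\quad
\int\rho_\gamma^{4/3}\le CN^{5/6}T(\gamma)^{1/2},\quad
\int|V|\rho_\gamma\le CZN^{1/2}T(\gamma)^{1/2}.
\end{equation}
In particular, $T$ is bounded along minimizing sequences.

\begin{lemma}[{\cite[Lemma 1]{AC}}]\label{lem:2.1}
The functions $c$ and $c_\infty$ are continuous and decreasing on $[0,\infty)$, vanish at $0$ and are negative elsewhere. Moreover $c(N)\le c(N')+c_\infty(N-N')$ for $0\le N'\le N$.
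\end{lemma}

The last inequality comes from translating one of two states to infinity, and it holds equally with $c_\infty$ in place of $c$.

\subsection{Splitting of minimizing sequences}
The next lemma is standard. We include the proof because we need it for $N>Z$.

\begin{lemma}\label{lem:2.2}
Let $N>0$.
\begin{enumerate}
\item[\rm(i)] Every minimizing sequence for $c(N)$ has a subsequence converging weakly to a minimizer for $c(N')$, where $0\le N'\le N$ and $c(N)=c(N')+c_\infty(N-N')$.
\item[\rm(ii)] There is $t\in(0,N]$ such that $c_\infty(t)$ is attained and $c_\infty(N)=c_\infty(t)+c_\infty(N-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a subsequence, $(1-\Delta)^{1/2}\gamma_j(1-\Delta)^{1/2}$ converges weakly-$*$ in the trace class. This defines a limit $\gamma\in B(N')$ with $N'\le N$, and $\rho_{\gamma_j}\to\rho_\gamma$ in $L^p_{loc}$ for $1\le p<3$. For large $R$, the IMS formula gives
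\[
E(\gamma_j)\ge E(\chi_R\gamma_j\chi_R)+E_\infty(\tilde\chi_R\gamma_j\tilde\chi_R)-\frac CR-C\int_{R/2<|x|<R}\rho_{\gamma_j}^{4/3}.
\]
Let $j\to\infty$ and then $R\to\infty$. Since $T$ is weakly lower semicontinuous and $c_\infty$ is continuous, we get $c(N)\ge E(\gamma)+c_\infty(N-N')$. The claim follows from Lemma \ref{lem:2.1}.

(ii) As $c_\infty(N)<0$, the integral $\int\rho_{\gamma_j}^{4/3}$ stays away from zero along a minimizing sequence. By the vanishing lemma \cite[Part 2, Lemma I.1]{Li}, suitable translates have a nonzero limit. Now repeat (i) with $V=0$.
\end{proof}

\subsection{Scaling of a small mass}
The following lemma is the counterpart of \cite[Lemma 3.4]{CW}.

\begin{lemma}\label{lem:2.3}
There are $t_0\in(0,1]$ and $\delta_1,\delta_2>0$, depending only on $g$, such that for $0<t\le t_0$:
\begin{enumerate}
\item[\rm(i)] $c_\infty(t)\le-\delta_1t^{5/3}$.
\item[\rm(ii)] If $c_\infty(t)$ is attained, then as $s\to0+$,
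\[
c_\infty(t+s)\le c_\infty(t)+\theta(t)s+O(s^2),\qquad\text{where}\quad\theta(t):=\frac{c_\infty(t)}t-\delta_2t^{2/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $u\in C_0^\infty(\R^3)$ with $\|u\|_2=1$ and let $u_\sigma=\sigma^{3/2}u(\sigma\,\cdot)$. Then
\[
E_\infty\big(\tfrac t2\pr{u_\sigma}\big)\le C(t\sigma^2+t^2\sigma)-C^{-1}t^{4/3}\sigma.
\]
It suffices to take for $\sigma$ a small multiple of $t^{1/3}$.

(ii) Let $\gamma$ be a minimizer and write $T=T(\gamma)$, $J=J(\rho_\gamma)$. For $1\le\lambda\le2$ put
\[
\gamma_\lambda(x,y)=\gamma(\lambda^{-1/3}x,\lambda^{-1/3}y).
\]
This operator is nonnegative and has trace $\lambda t/2\le1$, so $\gamma_\lambda\in B(\lambda t)$. We consider
\[
f(\lambda):=\frac1\lambda E_\infty(\gamma_\lambda)=\lambda^{-2/3}T+\lambda^{2/3}J+\int g(\rho_\gamma),
\qquad f'(1)=-\frac23(T-J).
\]
By (i) and \ef{eq:2.1},
\[
\delta_1t^{5/3}\le-\int g(\rho_\gamma)\le Ct^{5/6}T^{1/2}.
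\]
Hence $T\ge C^{-1}t^{5/3}$, and $J\le Ct^{3/2}T^{1/2}\le Ct^{2/3}T\le T/2$ if $t_0$ is small. Thus $f'(1)\le-\delta_2t^{5/3}$. The claim follows from $c_\infty(\lambda t)\le\lambda f(\lambda)$ with $\lambda=1+s/t$.
\end{proof}

\subsection{Euler--Lagrange equation and decay}

\begin{lemma}\label{lem:2.4}
Let $N>0$ and let $\gamma$ be a minimizer for $c(N)$. Then $\gamma=\sum_in_i\pr{u_i}$ is a finite sum, and \ef{eq:1.1} holds with all $\mu_i<0$. Each $u_i$ is bounded and $e^{\delta|x|}u_i\in H^1(\R^3)$ for some $\delta>0$. If $t_i\in[-n_i,1-n_i]$, then
\begin{equation}\label{eq:2.2}
c\Big(N+2\sum_it_i\Big)\le c(N)+2\sum_it_i\mu_i+C(Z^3+N)\Big(\sum_i|t_i|\Big)^2,
\end{equation}
where $C$ depends only on $g$. The same statements hold for $c_\infty$, with $V$ deleted from \ef{eq:1.1}.
\end{lemma}

\begin{proof}
Let $\rho=\rho_\gamma$ and $H=-\frac12\Delta+V+\rho*|x|^{-1}+g'(\rho)$. Since $g'(\rho)\in L^3$, the operator $H$ has domain $H^2$ and essential spectrum $[0,\infty)$. As $B(N)$ is convex, $\gamma$ minimizes $\gamma'\mapsto\Tr(H\gamma')$ on $B(N)$. Hence
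\[
\mathbf 1(H<\mu)\le\gamma\le\mathbf 1(H\le\mu)\qquad\text{for some }\mu\le0.
\]
This gives \ef{eq:1.1}, with a possibly infinite sum and $\mu_i\le\mu$.

From $\mu_i\le0$ we obtain
\[
\tfrac12\|\nabla u_i\|_2^2\le Z\|\nabla u_i\|_2+C_0N^{1/3}\|u_i\|_3^2,
\]
so that $\|\nabla u_i\|_2\le C(Z+N^{1/3})$. Let $\sigma=2\sum_it_iu_i^2$ be a finite sum. Since $g''\le C_0$,
\[
E\Big(\gamma+\sum_it_i\pr{u_i}\Big)\le E(\gamma)+2\sum_it_i\mu_i+J(\sigma)+\frac{C_0}2\|\sigma\|_2^2.
\]
We have $\|u_i^2*|x|^{-1}\|_\infty\le\|\nabla u_i\|_2$ and $\|u_i\|_4^4\le C\|\nabla u_i\|_2^3$, and \ef{eq:2.2} follows.

Fix $i$. For small $t>0$, Lemma \ref{lem:2.1}, Lemma \ref{lem:2.3}(i) and \ef{eq:2.2} yield
\[
c(N)\le c(N-t)+c_\infty(t)\le c(N)-\mu_it+O(t^2)-\delta_1t^{5/3}.
\]
Therefore $\mu_i<0$. If $\mu<0$, the rank of $\gamma$ is finite. If $\mu=0$, then $\gamma=\mathbf 1(H<0)$ is a projection of finite trace, and the rank is again finite. Finally $H^2\subset L^\infty$, and eigenfunctions below the essential spectrum decay exponentially \cite{Ag}.
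\end{proof}

\section{Existence of a Kohn--Sham minimizer}

We prove \ef{eq:1.5} by treating the cases $N'>Z$ and $N'\le Z$ separately. The first lemma says that a small mass cannot escape from a negative ion.

\begin{lemma}\label{lem:3.1}
There is $\ep_0\in(0,t_0]$, depending only on $g$, with the following property. If $Z<N'<N'+t\le Z+\ep_0Z^{-9}$ and both $c(N')$ and $c_\infty(t)$ are attained, then $c(N'+t)<c(N')+c_\infty(t)$.
\end{lemma}

\begin{proof}
Suppose that equality holds, and let $\gamma=\sum_in_i\pr{u_i}$ be a minimizer for $c(N')$. We first move a small mass $s$ from the orbital $u_i$ to the piece at infinity. By \ef{eq:2.2} and Lemma \ref{lem:2.3}(ii),
\[
c(N')+c_\infty(t)\le c(N'-s)+c_\infty(t+s)\le c(N')+c_\infty(t)+(\theta(t)-\mu_i)s+O(s^2).
\]
Hence
\begin{equation}\label{eq:3.1}
\mu_i\le\theta(t)\qquad\text{for all }i.
\end{equation}

Next we move the whole mass $t$ in the opposite direction. Let $m=\lfloor Z/2\rfloor+1$. Since $\Tr\gamma>Z/2$, the rank of $\gamma$ is at least $m$, and
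\[
2\sum_{i=1}^m(1-n_i)\ge2m-N'\ge Z+1-N'\ge t.
\]
So there are $t_i\in[0,1-n_i]$ with $2\sum_it_i=t$. From \ef{eq:2.2} and \ef{eq:3.1},
\[
c(N'+t)\le c(N')+\theta(t)t+CZ^3t^2=c(N')+c_\infty(t)-\delta_2t^{5/3}+CZ^3t^2.
\]
As $Z^3t^{1/3}\le\ep_0^{1/3}$, this is a contradiction when $\ep_0$ is small.
\end{proof}

The second lemma covers the neutral molecule. The averaging over rotations in its proof is borrowed from Lieb and Thirring \cite{LT}.

\begin{lemma}\label{lem:3.2}
If $0\le N'\le Z$, $t>0$ and both $c(N')$ and $c_\infty(t)$ are attained, then $c(N'+t)<c(N')+c_\infty(t)$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\tilde\gamma$ be the two minimizers. For large $R$ put $\gamma_R=\chi_R\gamma\chi_R$ and $\tilde\gamma_R=\chi_R\tilde\gamma\chi_R$, with densities $\rho_R$ and $\tilde\rho_R$. By Lemma \ref{lem:2.4}, there is $\delta>0$ such that
\[
E(\gamma_R)+E_\infty(\tilde\gamma_R)\le c(N')+c_\infty(t)+Ce^{-\delta R}.
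\]
Fix a unit vector $\mathbf e$ and let $U=\tilde\rho_R(\cdot-4R\mathbf e)*|x|^{-1}$. This function is positive, and harmonic in $B_{3R}(0)$.

For $O\in SO(3)$ and $0<\tau<1$, we translate $\tilde\gamma_R$ by $4R\mathbf e$ and then rotate it by $O$ about the origin. We also translate $\gamma_R$ by $-\tau O\mathbf e$. The two states have disjoint supports, so their sum lies in $\mathcal K$ and has at most $N'+t$ electrons. Since $c$ is decreasing,
\[
c(N'+t)\le E(\gamma_R)+E_\infty(\tilde\gamma_R)+I_1(O)+I_2(O),
\]
where
\begin{align*}
I_1(O)&=\int\big(V(x-\tau O\mathbf e)-V(x)\big)\rho_R(x)\,dx,\\
I_2(O)&=\int U(O^{-1}x-\tau\mathbf e)\rho_R(x)\,dx-\sum_kz_kU(O^{-1}R_k).
\end{align*}
We average over $O$. Newton's theorem gives
\[
\int I_1\,dO=\sum_kz_k\int\Big(\frac1{|x-R_k|}-\frac1\tau\Big)_+\rho_R\,dx\le CZ\|\rho_\gamma\|_\infty\tau^2.
\]
The mean value property and $\int\rho_R\le Z$ give
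\[
\int I_2\,dO\le Z\big(U(-\tau\mathbf e)-U(0)\big)\le-\frac{Z\tau}{72R^2}\int\tilde\rho_R.
\]
Here we used that $\frac d{ds}|y+s\mathbf e|^{-1}\le-3R/(6R)^3$ for $y\in B_R(4R\mathbf e)$ and $0\le s\le1$. With $\tau=R^{-3}$ we arrive at
\[
c(N'+t)\le c(N')+c_\infty(t)+Ce^{-\delta R}+CR^{-6}-C^{-1}R^{-5},
\]
and the lemma follows by taking $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Suppose that \ef{eq:1.5} fails for some $N'<N$. By Lemma \ref{lem:2.2}(i) and the sub-additivity of $c_\infty$, we may decrease $N'$ and assume that $c(N')$ is attained. Let $t>0$ be given by Lemma \ref{lem:2.2}(ii) for the mass $N-N'$. Then
\[
c(N'+t)+c_\infty(N-N'-t)\ge c(N)\ge c(N')+c_\infty(t)+c_\infty(N-N'-t).
\]
This contradicts Lemma \ref{lem:3.1} if $N'>Z$, and Lemma \ref{lem:3.2} if $N'\le Z$.

Thus \ef{eq:1.5} holds, and the limit in Lemma \ref{lem:2.2}(i) is a minimizer with $N$ electrons. For nonnegative operators, weak convergence and convergence of the traces imply convergence in the trace norm. The remaining assertions are in Lemma \ref{lem:2.4}.
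\end{proof}

\section{The case of the M\"uller functional}

In this section $Z>0$ is arbitrary, and constants may depend on the molecule. Put $\hat E(\gamma)=E_M(\gamma)+\frac14\Tr\gamma$ and $\hat c(N)=c_M(N)+N/8$. We use the following known facts.

\begin{proposition}[\cite{FLSS}]\label{prop:4.1}
The function $\hat c$ is convex and nonincreasing. For every $N>0$,
\[
\hat c(N)=\inf\{\hat E(\gamma);\ \gamma\in\mathcal K,\ 2\Tr\gamma\le N\},
\]
and this infimum is attained. If $N\le Z$, it is attained in $B(N)$.
\end{proposition}

If $\hat c$ is strictly decreasing on $(0,Z+\ep]$, these minimizers lie in $B(N)$ for all $N\le Z+\ep$, and Theorem \ref{thm:1.2} follows. If no such $\ep$ exists, convexity shows that $\hat c$ is constant on $[Z,\infty)$. We therefore assume throughout this section that
\begin{equation}\label{eq:4.1}
\text{some }\gamma\in B(Z)\text{ minimizes }\hat E\text{ on the whole of }\mathcal K,
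\end{equation}
and we seek a contradiction.

\subsection{Reduction to a linear equation}
Let
\[
\Phi=\gamma^{1/2},\qquad\rho=\rho_\gamma,\qquad W=V+\rho*|x|^{-1},\qquad S_0=-\tfrac12\Delta+W+\tfrac18.
\]
Since $\rho\in L^1\cap L^3$, the function $\rho*|x|^{-1}$ is bounded and $W$ tends to zero at infinity. We write $S_0(u,v)$ for the bilinear form of $S_0$ on $H^1$.

Let $\mathfrak S$ be the real Hilbert space of self-adjoint Hilbert--Schmidt operators, with $\langle K,K'\rangle=\Tr KK'$. Let $X\subset\mathfrak S$ consist of the operators with kernel in $H^1(\R^6)$, that is, with $\Tr(1-\Delta)K^2<\infty$. For $K\in X$ we denote by $wK$ the operator with kernel $K(x,y)/|x-y|$. It belongs to $\mathfrak S$ by Hardy's inequality. If $K=\sum_ik_i\pr{u_i}\in X$ with $k_i>0$, then
\begin{equation}\label{eq:4.2}
\langle v,(wK)v\rangle=2\sum_ik_iJ(u_iv)\ge0,
\end{equation}
with equality only if $u_iv=0$ for all $i$.

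Let $P$ be the projection onto $\ker(1-\Phi)$, which has finite rank. An equation of the following type appears in \cite{FLSS}. We derive it in the form we need, together with the injectivity of $\Phi$.

\begin{lemma}\label{lem:4.2}
There is an operator $A=PAP\ge0$ such that
\begin{equation}\label{eq:4.3}
S_0\Phi+\Phi S_0-w\Phi=-2A\qquad\text{in }H^{-1}(\R^6).
\end{equation}
Moreover $\ker\Phi=\{0\}$, and $S:=S_0+A$ is nonnegative.
\end{lemma}

\begin{proof}
For $u,v\in H^1$ put
\[
\Lambda(u,v)=S_0(u,\Phi v)+S_0(\Phi u,v)-\langle u,(w\Phi)v\rangle.
\]
The map $\Psi\mapsto\hat E(\Psi^2)$ on $\{\Psi\in X;\ 0\le\Psi\le1\}$ is the restriction of a continuous polynomial on $X$. By \ef{eq:4.1} it is minimal at $\Phi$. Its derivative there in the direction $\pr v$ is $2\Lambda(v,v)$.

Let $Q=1-P$, so that $P\le\Phi\le1-\delta Q$ for some $\delta>0$. The variations $\Phi\pm t\pr v$ show that $\Lambda\ge0$ on $H^1\cap\ran Q$ and $\Lambda\le0$ on $\ran\Phi$. For unit vectors $p\in\ran P$ and $q\in H^1\cap\ran Q$, the operator
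\[
\Phi+t\big(|p\rangle\langle q|+|q\rangle\langle p|\big)+Ct^2\big(\pr q-\pr p\big)
\]
lies between $0$ and $1$ if $C$ is large and $|t|$ is small. Hence $\Lambda(p,q)=0$. We can therefore write
\[
\Lambda(u,v)=-2\langle u,Av\rangle+\Lambda'(u,v),\qquad A=PAP\ge0,\quad\Lambda'(u,v)=\Lambda(Qu,Qv).
\]
The form $\Lambda'$ is nonnegative and vanishes on $\ran\Phi$.

Given $u\in H^1$, let $u_s=s(\Phi+s)^{-1}u$ for $s>0$. Then $u-u_s=s^{-1}\Phi u_s\in\ran\Phi\subset H^1$, so $\Lambda'(u,u)=\Lambda'(u_s,u_s)$ by the Cauchy--Schwarz inequality. Thus
\[
\Lambda'(u,u)+\langle u_s,(w\Phi)u_s\rangle=2sS_0(u_s,u-u_s)+2\langle u_s,Au_s\rangle.
\]
The last term is $O(s^2)$. Since $S_0$ is bounded below,
\[
4S_0(u_s,u-u_s)=S_0(u,u)-S_0(2u_s-u,2u_s-u)\le C
\]
uniformly in $s$. Letting $s\to0$, we get $\Lambda'=0$, which is \ef{eq:4.3}.

As $u_s$ converges to the projection of $u$ onto $\ker\Phi$, we also get $\langle v,(w\Phi)v\rangle=0$ for $v\in\ker\Phi$. By \ef{eq:4.2}, $\ker\Phi$ consists exactly of the functions vanishing a.e.\ on $\{\rho>0\}$.

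Since $A\Phi=\Phi A=A$, equation \ef{eq:4.3} reads
\begin{equation}\label{eq:4.4}
S\Phi+\Phi S=w\Phi\ge0.
\end{equation}
If $\ker\Phi\ne\{0\}$, it contains a nonzero function $v\ge0$. Put $v_t=e^{-tS}v$. By \ef{eq:4.4}, $\langle v_t,\Phi v_t\rangle$ is nonincreasing, so $v_t\in\ker\Phi$ and $Av_t=0$. Hence $v_t=e^{-tS_0}v$, which is positive a.e.\ for $t>0$. This forces $\rho=0$, a contradiction.

Finally, the essential spectrum of $S$ is $[\frac18,\infty)$. If $Su=\mu u$ with $u\ne0$, then \ef{eq:4.4} gives $\mu\langle u,\Phi u\rangle\ge0$, and so $\mu\ge0$.
\end{proof}

Let $\LL K=SK+KS-wK$ be the self-adjoint operator on $\mathfrak S$ with form domain $X$. It is bounded below, and $\LL\Phi=0$. The next lemma is a Perron--Frobenius argument for the cone of nonnegative operators, in the spirit of \cite{Gr}.

\begin{lemma}\label{lem:4.3}
One has $\LL\ge0$. For $\lambda>0$, the resolvent $(\LL+\lambda)^{-1}$ maps nonnegative operators to nonnegative operators.
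\end{lemma}

\begin{proof}
Let $\lambda$ be large and $(\LL+\lambda)K\ge0$. The positive and negative parts $K_\pm$ of the operator $K$ lie in $X$, because $K_\pm^2\le K^2$. Using $K_+K_-=0$ and \ef{eq:4.2}, we find
\[
0\le\langle K_-,(\LL+\lambda)K\rangle=-\langle K_-,wK_+\rangle-\langle K_-,(\LL+\lambda)K_-\rangle\le-\|K_-\|_2^2.
\]
So the resolvent preserves positivity for large $\lambda$, and hence so does $e^{-t\LL}$.

If $-C\Phi\le K\le C\Phi$, then $e^{-t\LL}K$ obeys the same bounds, and it stays bounded in $\mathfrak S$ as $t\to\infty$. Such $K$ are dense. Indeed, let $\Pi_n=\mathbf 1(\Phi>1/n)$. For any $K\in\mathfrak S$ the operators $\Pi_nK\Pi_n$ are of this type, and they converge to $K$ because $\Phi$ is injective. Therefore $\LL\ge0$, and $(\LL+\lambda)^{-1}=\int_0^\infty e^{-t\lambda}e^{-t\LL}dt$ for all $\lambda>0$.
\end{proof}

\subsection{Decay of the fully occupied orbitals}
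We show by an Agmon-type estimate that the right-hand side of \ef{eq:4.3} is exponentially localized.

\begin{lemma}\label{lem:4.4}
Let $\beta=\frac1{100}$. Then $e^{\beta|x|}u\in L^2(\R^3)$ for every $u\in\ran P$.
\end{lemma}

\begin{proof}
Put $\xi_0=(2+512\|A\|)^{-1}$. Choose $L$ so large that $|W|\le\beta$ for $|x|\ge L$ and
\[
\sigma:=\|\mathbf 1_{\{|x|>L\}}\Phi\|_2\le\xi_0/4.
\]
For real $n\ge0$ define
\[
\vartheta(x)=e^{\beta\min\{(|x|-L)_+,\,n\}},\qquad\omega(x,y)=\frac{\vartheta(x)}{\vartheta(y)},\qquad\zeta=(\omega-2)_+.
\]
Multiplication by $\omega$ or $\zeta$ is understood at the level of kernels. Let
\[
D=\zeta\Phi,\qquad\xi=\|\mathbf 1_{\{|x|>L\}}\omega\Phi\|_2,\qquad\xi'=\|(\vartheta-1)P\|_2.
\]
Clearly $\xi\le\|D\|_2+2\sigma$. From $\vartheta P=(\vartheta\Phi\vartheta^{-1})\vartheta P$ we get $\xi'\le\xi(1+\xi')$.

Where $\zeta>0$, one has $|x|>L$, $|x-y|^{-1}\le2\beta$ and $|\nabla\zeta|^2\le2\beta^2\omega^2$. We test \ef{eq:4.3} with $\zeta^2\Phi$ and add $2\langle D,DA\rangle$ to both sides, the scalar product being that of $L^2(\R^6)$. This gives
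\[
\big\langle D,\big((S_0)_x+(S_0+2A)_y-|x-y|^{-1}\big)D\big\rangle\le\beta^2\xi^2+2\langle D,DA-\zeta A\rangle.
\]
Since $S_0+2A\ge S\ge0$, the left-hand side is at least $(\frac18-3\beta)\|D\|_2^2\ge\frac1{16}\|D\|_2^2$.

For the right-hand side, $A=\Phi A$ implies
\[
(DA-\zeta A)(x,y)=\int\big(\zeta(x,z)-\zeta(x,y)\big)\Phi(x,z)A(z,y)\,dz,
\]
and
\[
|\zeta(x,z)-\zeta(x,y)|\le\mathbf 1_{\{|x|>L\}}\,\omega(x,z)\,|\vartheta(y)-\vartheta(z)|.
\]
Hence $\|DA-\zeta A\|_2\le2\|A\|\xi\xi'$.

Suppose that $\xi\le\xi_0$. Then $\xi'\le2\xi$, and the estimates above yield
\[
\xi\le\|D\|_2+2\sigma\le4\beta\xi+128\|A\|\xi^2+2\sigma\le\tfrac13\xi+2\sigma.
\]
Thus $\xi\le\xi_0$ implies $\xi\le3\sigma<\xi_0$. Now $\xi$ is continuous in $n$ and equals $\sigma$ at $n=0$. Therefore $\xi\le\xi_0$ and $\xi'\le1$ for all $n$. Letting $n\to\infty$ proves the lemma.
\end{proof}

\subsection{Passage to a scalar function}
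Let $G=4\pi(\frac14-\Delta)^{-2}$, whose kernel is $G(x,y)=e^{-|x-y|/2}$. For $0<\eta<\beta$ and $a\in\R^3$ we put
\[
f(x)=e^{-\sqrt{1+\eta^2|x|^2}},\qquad f_a=f(\cdot-a),\qquad K_a(x,y)=f\Big(\frac{x+y}2-a\Big)^2G(x,y).
\]
The function $e^{-|r|/2}$ is the ground state of $-\Delta-|r|^{-1}$, with eigenvalue $-\frac14$. Passing to the variables $\frac{x+y}2$ and $x-y$, we see that
\begin{equation}\label{eq:4.5}
\LL K_a=-\tfrac14\Delta_aK_a+\{W+A,K_a\},
\end{equation}
where $\{\cdot,\cdot\}$ is the anticommutator.

For $\Psi\in\mathfrak S$, the function $a\mapsto\langle K_a,\Psi\rangle$ is the convolution of $f^2$ with an $L^2$ function. It is therefore smooth, belongs to $L^2(\R^3)$ and tends to zero at infinity.

\begin{lemma}\label{lem:4.5}
One can fix $\eta$ so small that the following hold for all $a\in\R^3$.
\begin{enumerate}
\item[\rm(i)] $K_a\ge\frac12f_aGf_a\ge0$ as operators, and $\|AK_a\|_2\le Ce^{-\eta|a|}$.
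\item[\rm(ii)] For each $\lambda>0$ there is $C_\lambda$ such that, for all $\Psi\in\mathfrak S$ with $\Psi\ge0$,
\[
|\langle\{W+A,K_a\},\Psi\rangle|\le\lambda\langle K_a,\Psi\rangle+C_\lambda e^{-\eta|a|}\|\Psi\|_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r=|x-y|$ and write $f(\frac{x+y}2)^2=f(x)f(y)(1+m(x,y))$. Then $1+m\le e^{\eta r}$, so that
\begin{equation}\label{eq:4.6}
0\le K_a(x,y)\le f_a(x)f_a(y).
\end{equation}
Together with Lemma \ref{lem:4.4} and $\eta<\beta$, this gives the bound on $AK_a$.

We have $m(x,y)=m_1(\eta x,\eta y)$ for a fixed smooth function $m_1$, which vanishes on the diagonal together with its gradient. Each derivative of $m_1$ is $O(e^{r})$. Hence, for $|\alpha|\le4$,
\[
|\partial^\alpha m|\le C\eta^2r^{(2-|\alpha|)_+}e^{\eta r},\qquad|\partial^\alpha G|\le C(1+r^{1-|\alpha|})e^{-r/2}.
\]
The derivatives of the kernel $mG$ of order at most three are thus bounded, and
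\[
\big|(\tfrac14-\Delta_x)(\tfrac14-\Delta_y)(mG)\big|\le C\eta^2r^{-1}e^{-r/4},
\]
with no singular part on the diagonal. By the Schur test and translation invariance,
\begin{equation}\label{eq:4.7}
K_a=f_aG^{1/2}(1+M_a)G^{1/2}f_a,\qquad\|M_a\|\le C\eta^2.
\end{equation}
We fix $\eta$ so that $\|M_a\|\le\frac12$.

(ii) Split $W=W_1+W_2$ with $W_1=\chi_RW$, where $\chi_R$ is the cut-off of Section 2. Outside a large ball, $\nabla W\in L^3$ and $\Delta W=-4\pi\rho\in L^2$. Also $W\to0$ at infinity. So the norm of $W_2$ as a multiplier on $H^2$ tends to zero as $R\to\infty$. Choose $R$ such that $Y=G^{-1/2}W_2G^{1/2}$ has norm at most $\lambda/6$. By \ef{eq:4.7},
\[
\pm\{W_2,K_a\}=\pm f_aG^{1/2}\big(Y(1+M_a)+(1+M_a)Y^*\big)G^{1/2}f_a\le\frac\lambda2f_aGf_a\le\lambda K_a.
\]
Since $W_1\in L^2$ has compact support, \ef{eq:4.6} gives $\|W_1K_a\|_2\le C_\lambda e^{-\eta|a|}$. The term with $A$ was estimated in (i).
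\end{proof}

From now on we study the strictly positive function
\[
\psi(a):=\langle K_a,\Phi\rangle\in L^2(\R^3).
\]
By \ef{eq:4.5} and $\LL\Phi=0$, it satisfies
\begin{equation}\label{eq:4.8}
\tfrac14\Delta\psi(a)=\langle\{W+A,K_a\},\Phi\rangle.
\end{equation}
We must rule out that $\psi$ decays as fast as the term containing $A$.

\begin{lemma}\label{lem:4.6}
One has $\psi(a)\ge C^{-1}e^{-\eta|a|/2}$, and $|\nabla\log\psi(a)|\to0$ as $|a|\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa=\eta/4$, $\lambda=\kappa^2/8$ and $\mathcal R=(\LL+\lambda)^{-1}$. By the Cauchy--Schwarz inequality,
\[
\langle K_a,\mathcal RK_a\rangle\ge\frac{\|K_a\|_2^4}{\langle K_a,(\LL+\lambda)K_a\rangle}\ge3\delta
\]
with $\delta>0$ independent of $a$. Since $\|K_a-K_b\|_2\le C|a-b|$, there is $d>0$ such that $\langle K_a,\mathcal RK_b\rangle\ge2\delta$ for $|a-b|\le d$. By Lemmas \ref{lem:4.3} and \ref{lem:4.5}(i), this quantity is nonnegative for all $a,b$.

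Let $L\ge8/\eta$. Take a $d$-net of the sphere $\{|b|=L\}$ with at most $CL^2$ points, and let $K'$ be the sum of the corresponding $K_b$. Put
\[
K=\Pi_nK'\Pi_n,\qquad\Psi=\mathcal RK,\qquad\psi_1(a)=\langle K_a,\Psi\rangle,
\]
with $n$ so large that $\psi_1\ge\delta$ on $\{|a|=L\}$. We have $0\le K\le C_L\Phi$ for some $C_L$. Lemma \ref{lem:4.3} and $\mathcal R\Phi=\Phi/\lambda$ then give
\begin{equation}\label{eq:4.9}
0\le\Psi\le\lambda^{-1}C_L\Phi,\qquad\text{and so}\qquad\psi_1\le\lambda^{-1}C_L\psi.
\end{equation}
On the other hand, $\|\Psi\|_2\le CL^2$ with $C$ independent of $L$.

We insert \ef{eq:4.5} and Lemma \ref{lem:4.5}(ii) into $\langle K_a,(\LL+\lambda)\Psi\rangle=\langle K_a,K\rangle\ge0$ and obtain
\[
(-\Delta+\kappa^2)\psi_1\ge-CL^2e^{-\eta|a|}.
\]
For $|a|\ge L$ one has $(-\Delta+\kappa^2)e^{-\eta|a|}\le-\frac12\eta^2e^{-\eta|a|}$. Hence, with $C'$ independent of $L$, the function
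\[
h=\psi_1-C'L^2e^{-\eta|a|}
\]
satisfies $(-\Delta+\kappa^2)h\ge0$ for $|a|>L$ and tends to zero at infinity. Fix $L$ so large that $h\ge\delta/2$ on $\{|a|=L\}$. The maximum principle gives $h\ge C^{-1}e^{-\kappa|a|}/|a|$ for $|a|\ge L$. By \ef{eq:4.9}, the first assertion follows.

Now \ef{eq:4.8} and Lemma \ref{lem:4.5}(ii), with arbitrarily small $\lambda$, show that $\Delta\psi/\psi\to0$ at infinity. Given $\ell>0$, we have $\ell^2|\Delta\psi|\le\psi$ on $B_\ell(a)$ for large $|a|$. Harnack's inequality and the interior gradient estimate yield $|\nabla\psi(a)|\le C\psi(a)/\ell$ with an absolute constant $C$. This proves the second assertion.
\end{proof}

The last lemma turns \ef{eq:4.8} into a scalar differential inequality.

\begin{lemma}\label{lem:4.7}
There is a function $F\ge0$ such that
\[
\Delta\psi\le(8W+F)\psi\quad\text{for large }|a|,\qquad\int_{L<|a|<2L}F\,da=o(L)\quad\text{as }L\to\infty.
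\]
\end{lemma}

\begin{proof}
We first bound $\Theta=f_b\Phi f_b\ge0$ in terms of $\psi(b)$. Test \ef{eq:4.3} with $f_b^2\Phi f_b^2$. Since $|\nabla f|\le\eta f$ and $\langle f_b^2\Phi f_b^2,A\rangle\ge0$, we get
\[
\langle\Theta,S_0\Theta+\Theta S_0-w\Theta\rangle\le\eta^2\|\Theta\|_2^2.
\]
Hence $\|\Theta\|_{H^1(\R^6)}\le C\|\Theta\|_2$, uniformly in $b$. The interpolation inequality $\|\Theta\|_2^5\le\|\Theta\|_{H^1}^4\|\Theta\|_{H^{-4}}$ and Lemma \ref{lem:4.5}(i) now give
\[
\|\Theta\|_2\le C\|\Theta\|_{H^{-4}(\R^6)}\le C\|G^{1/2}\Theta G^{1/2}\|_2\le C\Tr(G^{1/2}\Theta G^{1/2})\le C\psi(b).
\]
By the gradient bound in Lemma \ref{lem:4.6}, it follows that
\begin{equation}\label{eq:4.10}
\|f_b\Phi f_b\|_2\le Ce^{\eta|a-b|}\psi(a)\qquad\text{for all }a,b\in\R^3.
\end{equation}

Next, by restricting the integral to $|b-\frac{x+y}2|\le1$, one sees that
\[
K_a(x,y)\le C\int f(b-a)^2f_b(x)^2f_b(y)^2\,db.
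\]
The Cauchy--Schwarz inequality and \ef{eq:4.10} therefore yield
\[
\big|\langle\{W,K_a\},\Phi\rangle-2W(a)\psi(a)\big|\le C\,r_W(a)\psi(a),
\]
where
\[
r_U(a):=\int f(b-a)\,\big\|f_b\,(U-U(a))\big\|_2\,db.
\]
In view of \ef{eq:4.8}, Lemma \ref{lem:4.5}(i) and Lemma \ref{lem:4.6}, the differential inequality holds with $F=C(r_W+e^{-\eta|a|/2})$.

It remains to estimate $r_W$. The measure $\nu=\rho\,dx-\sum_kz_k\delta_{R_k}$ has total mass zero. Hence $W=\int U_z\,d\nu(z)$ with $U_z(x)=|x-z|^{-1}-|x|^{-1}$, and $r_W\le\int r_{U_z}\,d|\nu|(z)$. The elementary inequality
\[
\Big|\frac1{|x-z|}-\frac1{|a-z|}\Big|\le\frac1{|a-z|^2}\Big(|x-a|+\frac{|x-a|^2}{|x-z|}\Big)
\]
shows that $r_{U_z}(a)\le C(|a-z|^{-2}+|a|^{-2})$. So $L^{-1}\int_{L<|a|<2L}r_{U_z}\,da$ is bounded uniformly in $z$ and $L$.

For fixed $z$, we have $\nabla U_z=O(|a|^{-3})$ on $B_{|a|/2}(a)$, and the complement of this ball contributes an exponentially small amount to $r_{U_z}(a)$. Thus $r_{U_z}(a)=O(|a|^{-3})$ as $|a|\to\infty$. Dominated convergence with respect to $|\nu|$ finishes the proof.
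\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
Following \cite{L}, let $v(s)$ be the mean of $\log\psi$ over the sphere $\{|a|=s\}$. Let $q(s)$ be the mean of $F$ over the same sphere. Summing the bound of Lemma \ref{lem:4.7} over dyadic shells gives $\int_s^\infty q=o(1/s)$.

By Newton's theorem and $\int\rho=Z$, the spherical mean of $W$ is nonpositive for $s>\max_k|R_k|$. Since $\Delta\psi/\psi=\Delta\log\psi+|\nabla\log\psi|^2$, Lemma \ref{lem:4.7} and Jensen's inequality give
\[
v''+\frac2sv'+(v')^2\le q\qquad\text{for large }s.
\]
The function $y=v'+1/s$ thus satisfies $y'+y^2\le q$, and $y\to0$ by Lemma \ref{lem:4.6}. Consequently
\[
y(s)\ge-\int_s^\infty q\ge-\frac1{4s},\qquad\text{and hence}\qquad e^{v(s)}\ge C^{-1}s^{-5/4}
\]
for large $s$. By Jensen's inequality again, the spherical mean of $\psi^2$ is at least $C^{-2}s^{-5/2}$. This contradicts $\psi\in L^2(\R^3)$. So \ef{eq:4.1} is impossible, and the theorem is proved.
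\end{proof}

\section{Final remark and an open question}

We have shown that every neutral molecule binds some additional electronic charge, both in the extended Kohn--Sham LDA model and in M\"uller theory. The amount obtained is $\ep_0Z^{-9}$ in the first case, and it is not quantified in the second.

\medskip
\noindent\textbf{Problem}: Is the maximal excess charge bounded below by a positive constant, uniformly over all molecules with $z_k\ge1$?

\medskip
In Lemma \ref{lem:3.1}, the dependence on $Z$ enters only through the bound $\|\nabla u_i\|_2\le CZ$ behind \ef{eq:2.2}. This bound is natural for core orbitals, but the lemma needs it only for the partly filled ones. An estimate for those orbitals that is independent of the molecule would answer the question for the Kohn--Sham model.

\end{document}
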